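\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\D{\Delta}
\def\d{\partial}
\def\eps{\varepsilon}
\def\phi{\varphi}
\def\z{\zeta}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}
\def\mean#1{\big\langle #1\big\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}\newtheorem{Rem}[Thm]{Remark}

\begin{document}

\title[A Lempert type theorem for minimal discs]{A Lempert type theorem for minimal discs and its failure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1981, {\sc Lempert} \cite{L81} proved the following fundamental fact about the Kobayashi metric:

\medskip
{\em In a smoothly bounded strongly convex domain of $\C^N$, a point and a direction determine exactly one extremal holomorphic disc. This disc is a proper embedding, smooth up to the boundary.}
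\medskip

{\sc Forstneri\v c} and {\sc Kalaj} \cite{FK24} introduced the corresponding extremal problem for minimal surfaces. By a {\em minimal disc} in a domain $D\subset\R^n$, $n\ge3$, we mean a conformal harmonic map $f$ from the unit disc $\D$ to $D$, possibly branched. It is {\em extremal} for a point $x\in D$ and a $2$-plane $\Lambda$ if it maximizes $\|df_0\|$ subject to $f(0)=x$ and $df_0(\R^2)=\Lambda$. They showed that the extremal discs of the ball are its affine discs. They then asked \cite[Problem~6.12]{FK24} whether, in a smoothly bounded strongly convex domain, the extremal disc for each pair $(x,\Lambda)$ is unique up to conformal reparametrization.

The metric defined by this problem was studied further by {\sc Drinovec Drnov\v sek--Forstneri\v c} \cite{DF23}. More recent work of {\sc Forstneri\v c--Kalaj} \cite{FK26} and {\sc Kne\v zevi\'c--Mateljevi\'c} \cite{KM26} concerns harmonic discs that are required to be conformal at one point only. That variant is a convex problem, whereas an average of two minimal discs need not be minimal. We know of no strongly convex domain other than the ball for which the question had been decided.

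Here we show that the answer is negative in general and positive near the ball, and that the dividing line lies at two derivatives of the boundary. The counterexample is explicit:

\begin{Thm}\label{no}
Let $n\ge3$ and $0<\alpha<1$. There are smoothly bounded strongly convex domains $D\subset\R^n=\C\times\R^{n-2}$, arbitrarily $C^{1,\alpha}$-close to the unit ball, whose extremal discs for $(0,\C\times\{0\})$ are, up to rotations and reflections of $\D$, precisely the Enneper discs
\begin{equation}\label{enneper}
f_\nu(\z)=\Big(\z-\frac s3\,\bar\z^3,\ \sqrt s\,\Re(\z^2)\,\nu\Big),\qquad \nu\in\R^{n-2},\quad |\nu|=1,
\end{equation}
where $s>0$ depends on $D$. These discs are properly embedded and have pairwise distinct images.
\end{Thm}

Thus there are exactly two extremal discs for $n=3$ and a sphere of them for $n\ge4$. With one more derivative we recover the analogue of the statement quoted above:

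\begin{Thm}\label{yes}
For $n\ge3$ and $0<\alpha<1$ there is $\eps>0$ with the following property. Let
$$D=\{y\in\R^n:|y|^2+\psi(y)<1\},\qquad \|\psi\|_{C^{2,\alpha}(\R^n)}\le\eps .$$
Then for every $x\in D$ and every $2$-plane $\Lambda$ the extremal disc is unique up to rotations and reflections of $\D$. It extends to a $C^{1,\alpha}$ embedding of $\overline\D$ that sends $\d\D$ into $\d D$. If $\psi$ is smooth, so is this embedding.
\end{Thm}

Note that $\eps$ does not depend on $(x,\Lambda)$: the point may approach $\d D$ and the plane may become tangential. Theorem~\ref{yes} does not follow from the sufficient condition in \cite[Theorem~6.14]{FK24}, which reduces the problem to holomorphic extremal discs in the tube $D+i\R^n$; see Remark~\ref{tube}. We do not decide the borderline case of $C^2$-small perturbations.

Our last result shows that uniqueness fails on very simple domains, and that the failure does not depend on symmetry:

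\begin{Thm}\label{stable}
For every $n\ge3$ there are ellipsoids in $\R^n$ in which the extremal disc for some pair $(x,\Lambda)$ is not unique up to rotations and reflections of $\D$. The same holds for all domains in a nonempty Hausdorff-open set of bounded convex domains.
\end{Thm}

To prove Theorem~\ref{yes} we pair the difference of two discs with a conormal field along the boundary of one of them. This device is due to {\sc Lempert} and was applied to the ball in \cite{FK24}. We use it with the weight $|\z-a|^{-4}$, which appears for $a=1$ in the boundary uniqueness argument of {\sc Baracco--Zaitsev--Zampieri} \cite[\S6]{BZZ06}. For minimal discs the pairing does not vanish, because conformality leaves a term quadratic in the {\em derivative} of the difference. The main point is to bound this term by the weighted $L^2$ norm of the difference itself, uniformly in $a\in\D$.

\section{Preliminaries and further statements}

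We write $\T=\d\D$ and denote by $\mean{\phi}$ the mean value of a function $\phi$ on $\T$. The dot stands for the complex bilinear extension of the Euclidean product. A harmonic map $f=\Re F$, with $F\colon\D\to\C^n$ holomorphic, is conformal if and only if $F'\cdot F'=0$. In the coordinates $(z,t)\in\C\times\R^{n-2}$ we write
\begin{equation}\label{rep}
f=(u+\bar g,\Re G),\qquad F=(u+g,-i(u-g),G),
\end{equation}
with $u,g,G$ holomorphic. For a real vector $w=(p,q)\in\C\times\R^{n-2}$ we then have
\begin{equation}\label{null}
F'\cdot F'=4u'g'+G'\cdot G',\qquad w\cdot F=\bar p\,u+p\,g+q\cdot G .
\end{equation}
If $f$ is bounded, then $F$ belongs to the Hardy space $H^2$, and we use the same letters for boundary values.

A {\em frame} is a vector $v=e_1-ie_2$, where $e_1,e_2$ is an orthonormal basis of a plane $\Lambda$. We call $f$ {\em normalized at $(x,v)$} if $f(0)=x$ and $F'(0)=rv$ with $r>0$; then $r=\|df_0\|$. Every disc competing for $(x,\Lambda)$ becomes normalized after exactly one rotation or reflection of $\D$. Hence it suffices to count normalized extremal discs, which we call {\em extremal for $(x,v)$}.

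\begin{Lem}\label{compact}
In a bounded convex domain $D$, extremal discs exist for all $(x,v)$. If $f_k$ is extremal for $(x_k,v_k)$ and $(x_k,v_k)\to(x,v)$ with $x\in D$, then a subsequence converges locally uniformly to an extremal disc for $(x,v)$.
\end{Lem}

\begin{proof}
By the maximum principle for supporting affine functions, a harmonic map into $\overline D$ with one value in $D$ takes all its values in $D$. Existence now follows from Montel's theorem. If $f$ is normalized at $(x,v)$ and $0<\tau<1$, then $f(\tau\,\cdot)$ has relatively compact image. For large $k$, a rigid motion close to the identity turns it into a disc in $D$ normalized at $(x_k,v_k)$. Hence $\liminf\|d(f_k)_0\|\ge\|df_0\|$, which gives the second assertion.
\end{proof}

Theorem~\ref{stable} will follow from two more precise statements.

\begin{Pro}\label{ellipsoid}
Let $c_1\ne c_2$ be positive. For all sufficiently large $c$, the ellipsoid
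\begin{equation}\label{ell}
\{y_1^2/c_1^2+y_2^2/c_2^2+(y_3^2+\dots+y_n^2)/c^2<1\}
\end{equation}
has more than one extremal disc for $x=0$, $v=(1,-i,0,\dots,0)$.
\end{Pro}

\begin{Pro}\label{column}
There is $\delta=\delta(n)>0$ such that every bounded convex domain $D$ with
\begin{equation}\label{box}
[-1+\delta,1-\delta]^2\times[-1/\delta,1/\delta]\times\{0\}^{n-3}\subset D\subset(-1,1)^2\times\R\times(-\delta,\delta)^{n-3}
\end{equation}
has more than one extremal disc for some $(x,v)$.
\end{Pro}

\section{Weighted estimates in the disc}\label{weights}

In \S\S\ref{weights}--\ref{existence} we fix $\alpha\in(0,1)$ and write $\|\cdot\|$ for the norm of $C^{1,\alpha}(\T)$. The letter $C$ denotes constants depending only on $n$ and $\alpha$. Let $P$ be the projection onto the Fourier modes $\z^k$ with $k\le-2$. By Privalov's theorem, $P$ is bounded on $C^{1,\alpha}(\T)$, and for holomorphic functions $\|\cdot\|$ is equivalent to the norm of $C^{1,\alpha}(\overline\D)$.

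Let $A_\beta$ be the space of holomorphic functions $h$ on $\D$ with
$$|h|_\beta:=\int_\D|h(\z)|\,(1-|\z|^2)^\beta\,dA(\z)<\infty .$$
We use the duality theorem of {\sc Duren--Romberg--Shields} \cite{DRS69} in the following form. {\em For $\phi\in C^{1,\alpha}(\T)$ and $h\in A_\alpha$ the limit
$$[\phi,h]:=\lim_{\tau\to1}\mean{\z^2\phi(\z)h(\tau\z)}=[P\phi,h]$$
exists, and this pairing identifies $PC^{1,\alpha}(\T)$ with the dual of $A_\alpha$, with equivalent norms.}

For $a\in\D$ put
$$\omega(\z)=(\z-a)^2(1-\bar a\z)^2,\qquad I_ah(\z)=\frac1{\omega(\z)}\int_a^\z\omega h .$$
On $\T$ we have $\omega=\z^2|\z-a|^4$. Hence, if $V\in H^2$ and $V(a)=V'(a)=0$, then
\begin{equation}\label{pair}
[\phi,V/\omega]=\mean{\phi\,V\,|\z-a|^{-4}} .
\end{equation}

\begin{Lem}\label{hardy}
For all $a\in\D$ one has $|I_ah|_\alpha\le\frac2{1-\alpha}|h|_{1+\alpha}$.
\end{Lem}

\begin{proof}
Substitute $\z=\phi_a(\eta):=(\eta+a)/(1+\bar a\eta)$. Put $Y=(\omega I_ah)\circ\phi_a$ and $d=1-|\phi_a|^2=|\phi_a'|(1-|\eta|^2)$. Since $\omega\circ\phi_a=(1-|a|^2)^2\eta^2(\phi_a')^2$, the two norms are, up to the common factor $(1-|a|^2)^{-2}$,
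$$\int_\D|Y|\,d^\alpha\,\frac{dA}{|\eta|^2}\qquad\text{and}\qquad\int_\D|Y'|\,(1-|\eta|^2)\,d^\alpha\,\frac{dA}{|\eta|^2}.$$
Fix $\theta$ and let $0<\sigma<\tau<1$. From $|1+\bar a\tau e^{i\theta}|\ge1-\tau$ we get
$$|1+\bar a\sigma e^{i\theta}|\le\frac{1-\sigma}{1-\tau}\,|1+\bar a\tau e^{i\theta}|,\qquad\text{hence}\qquad
d(\tau e^{i\theta})\le2\,\frac{1-\sigma}{1-\tau}\,d(\sigma e^{i\theta}).$$
Therefore
$$\int_\sigma^1d(\tau e^{i\theta})^\alpha\,\frac{d\tau}\tau\le\frac2{1-\alpha}\,\frac{1-\sigma}\sigma\,d(\sigma e^{i\theta})^\alpha .$$
Since $Y(0)=0$, we have $|Y(\tau e^{i\theta})|\le\int_0^\tau|Y'(\sigma e^{i\theta})|\,d\sigma$, and Fubini's theorem finishes the proof.
\end{proof}

For a bounded holomorphic function $\kappa$ on $\D$ define
$$S_\kappa h=\frac1\omega\int_a^\z\kappa\,(\omega h)'=\kappa h-I_a(\kappa'h).$$
By Cauchy's estimate for $\kappa'$ and Lemma~\ref{hardy}, $S_\kappa$ is bounded on $A_\alpha$. Its transpose $S_\kappa^*$ acts on $PC^{1,\alpha}(\T)$, and
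\begin{equation}\label{S}
\|S_\kappa^*\phi\|\le C\,\sup|\kappa|\;\|\phi\| .
\end{equation}

\begin{Lem}\label{quad}
Let $V=(\z-a)^2X$ with $X\in H^2(\D,\C^n)$. Then
$$\mean{|\Re V|^2|\z-a|^{-4}}=\tfrac12\mean{|X|^2},\qquad |V'\cdot V'/\omega|_{1+\alpha}\le C\mean{|X|^2}.$$
\end{Lem}

\begin{proof}
We have $2|\Re V|^2=|V|^2+\Re(V\cdot V)$. On $\T$, the function $V\cdot V\,|\z-a|^{-4}$ equals $\z^2\,V\cdot V/\omega$, which lies in $H^1$ and vanishes at $0$. This gives the identity. In $\D$,
$$\frac{|V'|}{|\omega|^{1/2}}=\frac{|2X+(\z-a)X'|}{|1-\bar a\z|}\le\frac{2|X|}{1-|\z|}+|X'| .$$
By Parseval's formula, the area integrals of $|X|^2(1-|\z|)^{\alpha-1}$ and $|X'|^2(1-|\z|)$ are at most $C\mean{|X|^2}$. This gives the inequality.
\end{proof}

\section{Uniqueness for stationary minimal discs}

Let $D=\{\rho<0\}$, where $\rho$ is locally of class $C^{2,\alpha}$ on $\R^n$ and its Hessian is everywhere at least the identity. Consider a minimal disc \eqref{rep} such that $u,g,G\in C^{1,\alpha}(\overline\D)$, $u'$ has no zeros on $\overline\D$, and $f(\T)\subset\d D$. Put $\gamma=G'/(2u')$, so that $g'=-(\gamma\cdot\gamma)u'$.

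\begin{Def}
The disc $f$ is {\em stationary at $a\in\D$} if there is a positive $\mu\in C^{1,\alpha}(\T)$ such that the field $w=(p,q):=\frac12\mu\,\nabla\rho(f)$ satisfies
\begin{equation}\label{stat}
P\bar p=-S^*_{\gamma\cdot\gamma}Pp,\qquad Pq=S^*_\gamma Pp .
\end{equation}
The second equation is read componentwise.
\end{Def}

These equations say that $w\,|\z-a|^{-4}$ annihilates the infinitesimal deformations of $f$ as a minimal disc that preserve its $1$-jet at $a$. We show that they also control all other minimal discs with that jet, however far from $f$ and however irregular at the boundary.

\begin{Pro}\label{rigid}
There is $\delta_0=\delta_0(n,\alpha)>0$ with the following property. Let $f$ be stationary at $a$, with $|u'|\ge\frac12$, $\mu\ge\frac12$ and $\|Pp\|\le\delta_0$. If a minimal disc $\tilde f$ in $D$ has the same value and differential at $a$ as $f$, then $\tilde f\equiv f$.
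\end{Pro}

\begin{proof}
Write $\tilde f-f=\Re V$, where $V$ corresponds by \eqref{rep} to functions $\hat u,\hat g,\hat G$ vanishing at $a$ together with their first derivatives. Since $D$ is bounded, $V=(\z-a)^2X$ with $X\in H^2$. Almost everywhere on $\T$,
$$0\ge\rho(\tilde f)\ge\nabla\rho(f)\cdot\Re V+\tfrac12|\Re V|^2,$$
so that $w\cdot\Re V\le-\frac18|\Re V|^2$. By Lemma~\ref{quad},
\begin{equation}\label{lower}
\Re\mean{w\cdot V\,|\z-a|^{-4}}\le-\tfrac1{16}\mean{|X|^2}.
\end{equation}

Both discs are conformal, hence $2F'\cdot V'+V'\cdot V'=0$. By \eqref{null}, this reads
$$\hat g'=(\gamma\cdot\gamma)\,\hat u'-\gamma\cdot\hat G'-\frac{V'\cdot V'}{4u'} .$$
Integrating from $a$ and dividing by $\omega$, we obtain the following identity in $A_\alpha$:
$$\frac{\hat g}\omega=S_{\gamma\cdot\gamma}\frac{\hat u}\omega-\sum_jS_{\gamma_j}\frac{\hat G_j}\omega-I_a\frac{V'\cdot V'}{4u'\omega}.$$
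On the other hand, \eqref{null} and \eqref{pair} give
$$\mean{w\cdot V\,|\z-a|^{-4}}=[\bar p,\hat u/\omega]+[p,\hat g/\omega]+\sum_j[q_j,\hat G_j/\omega].$$
We substitute the expression for $\hat g/\omega$. The terms linear in $\hat u$ and $\hat G$ cancel by \eqref{stat}. Lemmas~\ref{hardy} and~\ref{quad} then yield
$$\big|\mean{w\cdot V\,|\z-a|^{-4}}\big|=\Big|\Big[p,I_a\frac{V'\cdot V'}{4u'\omega}\Big]\Big|\le C\|Pp\|\,\mean{|X|^2}.$$
If $C\delta_0<\frac1{16}$, comparison with \eqref{lower} forces $X=0$.
\end{proof}

\section{Existence of stationary minimal discs}\label{existence}

We now let $0\le a<1$, $b\in\R^{n-2}$ and
\begin{equation}\label{form}
\rho(z,t)=|z|^2-1+2b\cdot t+|t|^2+E(z,t),\qquad E(a,0)=0,\quad dE(a,0)=0 .
\end{equation}
It is essential that the constants below depend neither on $a$ nor on $b$.

\begin{Pro}\label{exist}
There is $\eps_0=\eps_0(n,\alpha)>0$ with the following property. If the Hessian of $E$ has $C^\alpha(\R^n)$ norm at most $\eps\le\eps_0$, then $\{\rho<0\}$ admits a minimal disc $f$, stationary at $a$, with $f(a)=(a,0)$, $g'(a)=0$, $G'(a)=0$ and
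\begin{equation}\label{small}
\|u-\z\|+\|g\|+\|G\|+\|\mu-1\|+\|Pp\|\le C\eps .
\end{equation}
If $E$ is smooth, then $f$ is smooth on $\overline\D$.
\end{Pro}

We first treat the linearized equations. Let $\mathcal X$ be the real Banach space of triples $\xi=(U,G,m)$ of class $C^{1,\alpha}$, where $U$ and $G$ are holomorphic with values in $\C$ and $\C^{n-2}$, $m$ is a real function on $\T$, and
\begin{equation}\label{side}
U(a)=0,\quad \Im U'(0)=0,\quad G(a)=G'(a)=0,\quad \mean m=0 .
\end{equation}
Let $\mathcal Y$ consist of the triples $\phi=(\phi_1,\phi_2,\phi_3)$ of class $C^{1,\alpha}(\T)$ with values in $\R\times\C\times\C^{n-2}$ such that $P\phi_2=\phi_2$ and $P\phi_3=\phi_3$. We give it the norm
$$\|\phi\|_a=\|\phi\|+\big|\mean{\phi_1|\z-a|^{-2}}\big| .$$
Writing $t=\Re G$, define $L\colon\mathcal X\to\mathcal Y$ by
$$L\xi=\big(\Re(\bar\z U)+b\cdot t,\ P(\bar\z m+\overline U),\ P(mb+t)\big).$$

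\begin{Lem}\label{linear}
The operator $L$ is bijective and $\|L^{-1}\phi\|\le C\|\phi\|_a$.
\end{Lem}

\begin{proof}
We indicate Fourier coefficients by subscripts. The equation $L\xi=\phi$ requires
$$\tfrac12U_{k+1}+b\cdot t_k=(\phi_1)_k,\qquad m_k+U_{k+1}=(\bar\phi_2)_{k+1},\qquad m_kb+t_k=(\bar\phi_3)_k$$
for $k\ge2$, and the middle equation also for $k=1$. For $k\ge2$ the system has a unique solution, determined by
$$\big(\tfrac12+|b|^2\big)m_k=\tfrac12(\bar\phi_2)_{k+1}+b\cdot(\bar\phi_3)_k-(\phi_1)_k .$$
Thus $m_k$, $m_kb$, $U_{k+1}$, $t_k$ and $b\cdot t_k=(\phi_1)_k-\frac12U_{k+1}$ are linear combinations of the data. Their coefficients are independent of $k$ and bounded independently of $b$. By Privalov's theorem, the corresponding series over $k\ge2$ have norm at most $C\|\phi\|$. The conditions $G(a)=G'(a)=0$ determine the first two coefficients of $G$. Applying them to $b\cdot G$ as well, we obtain
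$$\|G\|+\|b\cdot G\|\le C\|\phi\| .$$

Let $\Psi$ be holomorphic with $\Re\Psi=\phi_1-b\cdot t$ on $\T$ and $\Im\Psi(a)=0$. Then $\|\Psi\|\le C\|\phi\|$, and Poisson's formula gives $\Psi(a)=(1-a^2)\mean{\phi_1|\z-a|^{-2}}$. The holomorphic solutions of $\Re(\bar\z U)=\Re\Psi$ are
$$U=\z\Psi+i\tau\z+c-\bar c\,\z^2,\qquad\tau\in\R,\quad c\in\C,$$
and their coefficients $U_{k+1}$, $k\ge2$, are those found above. Conditions \eqref{side} amount to
$$\tau=-\Im\Psi(0),\qquad\Im c=-\frac{a\tau}{1+a^2},\qquad\Re c=-a\mean{\phi_1|\z-a|^{-2}} .$$
So $U$ is determined and $\|U\|\le C\|\phi\|_a$. Finally, $m_1=(\bar\phi_2)_2-U_2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{exist}]
For small $\xi\in\mathcal X$ put
$$u=\z+U,\qquad g=-\int_a^\z\frac{G'\cdot G'}{4u'},\qquad\mu=1+m .$$
Then \eqref{rep} is a minimal disc with $f(a)=(a,0)$, $g'(a)=0$ and $G'(a)=0$. The components of $\frac12\mu\nabla\rho(f)$ are
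\begin{align*}
p&=\z+(\z m+U)+\tilde p,&\tilde p&=mU+\mu\big(\bar g+E_{\bar z}(f)\big),\\
q&=b+(mb+t)+\tilde q,&\tilde q&=mt+\tfrac12\mu E_t(f).
\end{align*}
Hence the condition $\rho(f)=0$ on $\T$, together with \eqref{stat}, is equivalent to $L\xi=N(\xi)$, where
\begin{gather*}
N_1=-\Re(\z g)-\tfrac12\big(|U+\bar g|^2+|t|^2+E(f)\big),\\
N_2=-P\overline{\tilde p}-S^*_{\gamma\cdot\gamma}Pp,\qquad N_3=-P\tilde q+S_\gamma^*Pp .
\end{gather*}
Observe that $b$ does not occur in $N$.

On any fixed ball, the $C^{2,\alpha}$ norm of $E$ is $O(\eps)$. Therefore
$$\|g\|\le C\|\xi\|^2,\qquad \|E(f)\|+\|\tilde p\|+\|\tilde q\|\le C(\eps+\|\xi\|^2),$$
while $\sup|\gamma|\le C\|\xi\|$ and $\|Pp\|\le C(\eps+\|\xi\|)$. Moreover, $U$ and $t$ vanish at $a$, so do $g$ and $g'$, and $|E(f)|\le C\eps|\z-a|^2$ by \eqref{form}. It follows that
$$|N_1|\le C(\eps+\|\xi\|^2)\,|\z-a|^{1+\alpha}.$$
Since $\mean{|\z-a|^{\alpha-1}}\le C$, we conclude from \eqref{S} and Lemma~\ref{linear} that
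$$\|L^{-1}N(\xi)\|\le C_1(\eps+\|\xi\|^2),\qquad C_1=C_1(n,\alpha).$$
For small $\eps$, the map $L^{-1}N$ thus preserves the ball $B=\{\|\xi\|\le2C_1\eps\}$, which is convex and compact in the $C^1$ topology.

We check that the map is continuous in this topology. Let $\xi_j\to\xi$ in $B$. The functions $\gamma$ converge uniformly, so the operators $S^*$ converge in norm by \eqref{S}. The functions $Pp$ are bounded in $C^{1,\alpha}$ and their Fourier coefficients converge. As polynomials are dense in $A_\alpha$, they converge weak-$*$ in its dual. Hence the Fourier coefficients of $N(\xi_j)$ tend to those of $N(\xi)$, and $L^{-1}N(\xi)$ is the only possible limit point of $L^{-1}N(\xi_j)$ in $B$. Schauder's theorem now provides a fixed point $\xi$, and \eqref{small} follows.

It remains to prove smoothness when $E$ is smooth. We introduce a rotation as a parameter, a device known from the work of {\sc Angenent} \cite{A90}. From now on we use the exponent $\alpha/2$ in place of $\alpha$, decreasing $\eps_0$ accordingly. The map $N$ is smooth near $\xi$. Apply the inequality
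$$\|h_1h_2\|\le C\sup|h_1|\,\|h_2\|+C\|h_1\|\,\|h_2\|_{C^1}$$
with $h_1$ a second derivative of $E$ composed with $f$. This gives
$$\|dN(\xi)\xi'\|_a\le C\eps\|\xi'\|+C'\|\xi'\|_{C^1},$$
where $C'$ may depend on $a$ and $E$. The inclusion into $C^1$ is compact. By Lemma~\ref{linear}, each operator $L-\tau\,dN(\xi)$, $0\le\tau\le1$, therefore has finite-dimensional kernel and closed range. By continuity of the index, $L-dN(\xi)$ is Fredholm. It remains so when we drop the finitely many conditions \eqref{side}, as we now do.

Let $\xi_s$ be the triple corresponding to $u(e^{is}\z)$, $G(e^{is}\z)$ and $\mu(e^{is}\z)$. It depends continuously on $s$, because the exponent has been lowered. It solves $L\xi_s=N^s(\xi_s)$, where $N^s$ is obtained from $N$ by replacing $a$ with $e^{-is}a$ in the definitions of $g$ and $S$.

The map $N^s$ is smooth jointly in $s$ and its argument. Indeed, let $Q_ah=(h-h(a))/(\z-a)$. The backward shift $Q_0$ has spectral radius at most $1$ on each space $A_\beta$, $\beta>0$, so $Q_a=Q_0(1-aQ_0)^{-1}$ is holomorphic in $a\in\D$. Hence $I_ah=(1-\bar a\z)^{-2}Q_a^2\int_0^\z\omega h$ depends smoothly on $a$ as an operator.

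Choose a finite list $\pi$ of Fourier coefficients that is injective on the kernel of $L-dN(\xi)$. Then $\pi(\xi_s)$ is smooth in $s$, and
$$\mathcal F(s,\xi')=\big(L\xi'-N^s(\xi'),\ \pi(\xi')-\pi(\xi_s)\big)$$
is a smooth map. Its differential in $\xi'$ at $(0,\xi)$ is injective and Fredholm, so it has a left inverse $M$. By the implicit function theorem for $M\mathcal F$, the curve $s\mapsto\xi_s$ is smooth near $0$. Thus $u$ and $G$ are smooth on $\T$, and $f$ is smooth on $\overline\D$.
\end{proof}

\section{Strongly convex hypersurfaces through Enneper discs}

By \eqref{null}, the maps \eqref{enneper} are minimal discs. They are normalized at $x=0$, $v=(1,-i,0,\dots,0)$, with $r=1$. For small $s>0$ and $\z=e^{i\theta}$ put
$$\lambda=\frac s{6+8s},\qquad z(\theta)=\z-\frac s3\,\bar\z^3,\qquad p(\theta)=\z+6\lambda\bar\z^3 .$$

\begin{Lem}\label{jet}
There is a smooth function $h$ on $\C$ such that $h-\frac12(|z|^2-1)$ is $O(s)$ in $C^2(\C)$ and
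$$h(z(\theta))=-4\lambda s\cos^22\theta,\qquad\nabla h(z(\theta))=p(\theta).$$
\end{Lem}

\begin{proof}
The two requirements are compatible, since
$$\Re\big(\bar p\,z'(\theta)\big)=(s-6\lambda)\sin4\theta=8\lambda s\sin4\theta=\frac d{d\theta}\big(-4\lambda s\cos^22\theta\big).$$
For $s=0$ they are met by $h_0=\frac12(|z|^2-1)$. Use the coordinates $(\theta,\tau)$ near the curve, where $\tau$ is the signed distance from it. Set $h=h_0+\chi(\tau)(A(\theta)+\tau B(\theta))$, where $\chi$ is a fixed cut-off function equal to $1$ near $0$. Choose $A$ and $B$ so that $h$ and its normal derivative have the required values. Then $A$ and $B$ are $O(s)$ in $C^2$.
\end{proof}

Let $k$ be a mollification of $\frac12\big(\max(|t|-2\sqrt s,0)\big)^2$ by a nonnegative kernel supported in $\{|t|\le\sqrt s\}$. It is smooth, convex and nonnegative, and it vanishes for $|t|\le\sqrt s$. Define
\begin{equation}\label{rhos}
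\rho_s(z,t)=h(z)+4\lambda|t|^2+k(t),\qquad D_s=\{\rho_s<0\}.
\end{equation}
For small $s$, the Hessian of $h$ is at least $\frac12$ and $\rho_s(0)<0$. So $D_s$ is a smoothly bounded strongly convex domain. By Lemma~\ref{jet}, $f_\nu(\T)\subset\d D_s$, and hence $f_\nu(\D)\subset D_s$.

\begin{Pro}\label{exact}
For small $s$, the extremal discs of $D_s$ for $(0,v)$ are exactly the discs $f_\nu$.
\end{Pro}

\begin{proof}
Let $\tilde f=(\tilde z,\tilde t)=(u+\bar g,\Re G)$ be a minimal disc in $D_s$, normalized at $(0,v)$ with $r\ge1$. We may take $u=r\z+O(\z^2)$ and $g,G=O(\z^2)$. Denote Taylor coefficients by subscripts. Conformality gives $g_2=0$ and $3rg_3=-G_2\cdot G_2$. Therefore
\begin{equation}\label{J}
\begin{split}
J(\tilde f)&:=\mean{\Re(\bar p\,\tilde z)+4\lambda|\tilde t|^2}=r+6\lambda\,\Re g_3+2\lambda\sum_{j\ge2}|G_j|^2\\
&\phantom{:}=r+2\lambda\Big(\sum_{j\ge2}|G_j|^2-\frac{\Re(G_2\cdot G_2)}r\Big)\ge r .
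\end{split}
\end{equation}
In particular, $J(f_\nu)=1$. Write $f_\nu=(z,t)$ on $\T$, so that $h(z)=-4\lambda|t|^2$. Almost everywhere on $\T$,
$$0\ge h(\tilde z)+4\lambda|\tilde t|^2\ge-4\lambda|t|^2+\Re\big(\bar p\,(\tilde z-z)\big)+\tfrac14|\tilde z-z|^2+4\lambda|\tilde t|^2 .$$
Taking means, we get $J(\tilde f)+\frac14\mean{|\tilde z-z|^2}\le1$. Hence $r=1$, $\tilde z=z$, and equality holds in \eqref{J}. The last fact means that $G=G_2\z^2$ with $G_2$ real. Finally, $g_3=-s/3$ gives $|G_2|^2=s$.
\end{proof}

\section{Ellipsoids and columns}

\begin{proof}[Proof of Proposition~\ref{ellipsoid}]
Let $\Omega\subset\C$ be the ellipse with semi-axes $c_1,c_2$, and let $\Phi\colon\D\to\Omega$ be the Riemann map with $\Phi(0)=0$, $\Phi'(0)>0$. It is odd and extends conformally across $\T$. The field $p=\z/\overline{\Phi'}$ is an outward normal to $\d\Omega$ along $\Phi$. For a polynomial $h$ with $h(0)=0$ put
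$$g_h=-\int_0^\z\frac{h^2}{4\Phi'} .$$

We claim that $\mean{p\,g_h}\ne0$ for some $h$. Otherwise, by polarization and polynomial approximation, $\mean{p\,\z^j}=0$ for all $j\ge3$. Then the even function $1/\Phi'$ is a polynomial of degree at most $3$, hence a multiple of $1-\kappa\z^2$. Here $|\kappa|<1$, and $\kappa\ne0$ because $\Omega$ is not a disc. With $\Phi^*(\z)=\overline{\Phi(1/\bar\z)}$, the equation of the ellipse reads
$$A(\Phi^2+\Phi^{*2})+B\,\Phi\Phi^*=1\quad\text{on }\T,\qquad A\ne0 .$$
Continue this identity along the radial segment from $\T$ to $\kappa^{-1/2}$. There $\Phi^*$ stays bounded while $\Phi$ tends to infinity. This contradiction proves the claim.

After multiplying $h$ by a constant, we may assume $\mean{p\,g_h}=-2$. Let $k$ be holomorphic on $\overline\D$ with $\Re k=-\Re(p\,g_h)-1$ on $\T$ and $k(0)=1$. For small $s>0$ and a unit vector $\nu\in\R^{n-2}$, the functions
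$$u_s=\Phi+s\z\Phi'k,\qquad g_s=-s\int_0^\z\frac{h^2}{4u_s'},\qquad G_s=\sqrt s\,\nu\int_0^\z h$$
define a minimal disc normalized at $(0,v)$ with $r=(1+s)\Phi'(0)$. Its first component $z_s=u_s+\bar g_s$ satisfies
$$\Re\big(\bar p\,(z_s-\Phi)\big)=-s+O(s^2),\qquad z_s-\Phi=O(s)\quad\text{on }\T .$$
So for small $s$ the set $z_s(\T)$, and by convexity also $z_s(\overline\D)$, is a compact subset of $\Omega$. Fix such an $s$. For all large $c$, our disc lies in the ellipsoid \eqref{ell}.

A normalized minimal disc contained in $\{t=0\}$ is holomorphic, so it has $r\le\Phi'(0)$ by the Schwarz lemma. Hence no extremal disc lies in this plane. The map $t\mapsto-t$ therefore sends each extremal disc to a different one.
\end{proof}

\begin{Rem}\label{tube}
Suppose that $c_1\ne c_2$ and that $c_1,c_2,c$ are close to $1$. By Theorem~\ref{yes} and symmetry, the extremal disc of \eqref{ell} for $(0,v)$ is $(\Phi,0)$. The harmonic disc $(z_s,0)$ lies in the ellipsoid, is conformal at $0$, and has a larger derivative there. Thus the extremal minimal disc is not the real part of a Kobayashi extremal disc of the tube $D+i\R^n$. The planar comparison between Riemann maps and harmonic maps conformal at a point is the subject of \cite{FK26}.
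\end{Rem}

\begin{proof}[Proof of Proposition~\ref{column}]
We use Scherk's surface and its mirror image. They are the real parts of
$$F^\pm=\frac4\pi\big(\arctan\z,\ \arctan(-i\z),\ \pm\operatorname{artanh}\z^2,\ 0,\dots,0\big).$$
Conformality follows from $(1+\z^2)^{-2}-(1-\z^2)^{-2}+4\z^2(1-\z^4)^{-2}=0$. Each of the first two components maps $\D$ biholomorphically onto the strip $\{|\Re w|<1\}$.

For $0\le\tau\le\frac12$ put $f^\pm_\tau=\Re F^\pm\circ\phi_\tau$, with $\phi_\tau$ as in the proof of Lemma~\ref{hardy}. This disc is normalized at a pair that we call $(x_{\pm\tau},v_{\pm\tau})$, with derivative $r_\tau$. The two signs give the same pair for $\tau=0$, so $(x_s,v_s)$, $|s|\le\frac12$, is a continuous path. The families $\{f_\tau^+\}$ and $\{f^-_\tau\}$ are compact and disjoint in the topology of locally uniform convergence. Choose disjoint open neighborhoods $\mathcal U^+$ and $\mathcal U^-$ of them.

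Let $D_j$ satisfy \eqref{box} with $\delta=\delta_j\to0$, let $s_j\to s$, and let $f_j$ be extremal in $D_j$ for $(x_{s_j},v_{s_j})$. All components of $f_j$ except the third are uniformly bounded, and conformality bounds the derivative of the third locally. So a subsequence converges to a minimal disc $f=\Re F$ with values in $[-1,1]^2\times\R\times\{0\}^{n-3}$.

For each $\sigma<1$, all the discs $f^\pm_\tau(\sigma\,\cdot)$ lie in $D_j$ for large $j$. Hence $f$ is normalized at $(x_s,v_s)$ with $r\ge r_{|s|}$. By the Schwarz lemma for the strip, $r=r_{|s|}$ and the first two components of $f$ are those of $f^\pm_{|s|}$. Conformality then determines $F_3'$ up to sign. If $s\ne0$, the sign is fixed by $v_s$, whose third component is nonzero. Thus $f=f_s^+$ if $s>0$, $f=f^-_{|s|}$ if $s<0$, and $f\in\{f_0^+,f_0^-\}$ if $s=0$.

Consequently, if $\delta$ is small and $D$ satisfies \eqref{box}, all extremal discs along the path belong to $\mathcal U^+\cup\mathcal U^-$, and those for $s=\pm\frac12$ belong to $\mathcal U^\pm$. Let $\Sigma^\pm$ be the set of $s$ for which some extremal disc lies in $\mathcal U^\pm$. These two sets are nonempty and cover $[-\frac12,\frac12]$. They are closed by Lemma~\ref{compact}, since a limit of discs in one neighborhood cannot lie in the other. Hence they have a common point, and at this point there are two extremal discs.
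\end{proof}

\section{Proofs of Theorems~\ref{no}--\ref{stable}}

\begin{proof}[Proof of Theorem~\ref{no}]
As $s\to0$, the functions \eqref{rhos} converge locally uniformly to $\frac12(|z|^2+|t|^2-1)$ with bounded Hessians. Hence they converge locally in $C^{1,\alpha}$. For small $s$, the discs $f_\nu$ are graphs of different functions over the same plane domain, with boundaries in $\d D_s$. It remains to apply Proposition~\ref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{yes}]
Put $\rho_0(y)=|y|^2+\psi(y)-1$ and fix $x$ and $\Lambda$. Write
$$\rho_0(y)=\big(\rho_0(x)+\nabla\rho_0(x)\cdot(y-x)+|y-x|^2\big)+E_0(y).$$
The function $E_0$ vanishes at $x$ together with its differential and has the same Hessian as $\psi$. On the plane $x+\Lambda$, the expression in parentheses is negative on a round disc containing $x$. Its radius $R$ satisfies
$$0<R^2\le\tfrac14|\nabla\rho_0(x)|^2-\rho_0(x)\le4 .$$
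Choose a similarity that takes this disc to $\D\times\{0\}$ and $x$ to $(a,0)$ with $0\le a<1$. In the new coordinates, $\rho=R^{-2}\rho_0$ has the form \eqref{form}, and the Hessian of $E$ has $C^\alpha$ norm at most $C\eps$.

For small $\eps$, Proposition~\ref{exist} gives a stationary disc $f$ through $(a,0)$, tangent there to $\C\times\{0\}$. By \eqref{small}, it is an embedding of $\overline\D$ and satisfies the hypotheses of Proposition~\ref{rigid}. It has the asserted regularity, and $f(\D)\subset D$ by convexity.

The disc $f_0=f\circ\phi_a$ is normalized at $(x,v)$ for some frame $v$ of $\Lambda$. Let $\tilde f$ be extremal for $(x,v)$. Then $d(f_0)_0=\tau\,d\tilde f_0$ with $0<\tau\le1$. The minimal disc $\tilde f(\tau\phi_a^{-1})$ has the same $1$-jet at $a$ as $f$, so the two coincide by Proposition~\ref{rigid}. If $\tau<1$, the image of $f$ would be relatively compact in $D$, contrary to $f(\T)\subset\d D$. Hence $\tau=1$ and $\tilde f=f_0$.
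\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
The first assertion is Proposition~\ref{ellipsoid}. The second follows from Proposition~\ref{column}, because \eqref{box} holds for every convex domain sufficiently close to the box
$$(-1+\delta/2,1-\delta/2)^2\times(-2/\delta,2/\delta)\times(-\delta/2,\delta/2)^{n-3}.$$
These domains include strongly convex ones with real-analytic boundary and no symmetries.
\end{proof}

\end{document}
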